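# Quantum Percolation and Quantum Hall Effect: A Proof of Two Parameter Scaling in a Network Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase coherent network model of the integer quantum Hall effect, with tunneling at a small fraction of the nodes, is studied analytically. By reducing the network to a finite core, we prove that its conductance distribution has a scaling limit which depends on two variables and is an entire function of both. The longitudinal and Hall conductances therefore obey closed renormalization group (RG) equations, along every trajectory except at isolated points. The trajectories leave a repulsive fixed point with both exponents equal to $3/4$, and those outside an explicit cone are shown to reach the quantum Hall fixed points. To first order in the longitudinal conductance the beta function is universal and holomorphic. Its second order term, computed at the repulsive point, is not universal.

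## I. Introduction

A topological invariant cannot change while a system remains insulating. This makes the response of a topological phase insensitive to disorder, and forces a critical state between two different phases [1]. In the integer quantum Hall (QH) effect the invariant is the Hall conductance. Neighboring plateaus meet at an energy where the localization length diverges, $\xi\sim|E-E_c|^{-\nu}$ [2].

Khmelnitskii and Pruisken described this transition by a flow of the dimensionless longitudinal and Hall conductances with the system size [3,4],

$$\frac{d\ln g}{d\ln L}=\beta(g,g_H),\qquad \frac{d\ln g_H}{d\ln L}=\beta_H(g,g_H).\tag{1}$$

The attractive QH fixed points lie at $g=0$ and integer $g_H$. They are joined by a dome-shaped separatrix, with a hyperbolic fixed point at its top.

Werner, Brataas, von Oppen and Zaránd observed such a flow numerically on lattices with $L\le33$ [5]. Their trajectories stayed close to the dome and did not reach its deep interior. Numerical work on the hyperbolic point has become very precise [6], but even the form of Eq. (1) there is debated [7]. The analytical approaches rest on instanton calculus at large $g$ [4], truncated real space transformations [8], or postulated modular and analytic properties [9]. An exact mapping to percolation is available for the spin QH effect [10], which belongs to another symmetry class.

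At small $g$, simulations of the Chalker–Coddington network [11] indicate that tunneling destabilizes classical percolation [12], with a crossover length exponent near $1.36$ [13]. To our knowledge, a closed flow has not been proved for any two dimensional, phase coherent, short range model of the integer QH transition. In this paper we give such a proof.

We use the triangular network [14], with open and closed nodes mixed in as in Ref. [15]. Each bond of the triangular lattice is a one-way link, oriented counterclockwise around the up triangles. The links carry independent uniform phases. Each site has three incoming and three outgoing links, which alternate around it. Independently of the others, a site is of one of three kinds:

- With probability $\frac{1-q}{2}+u$ it is **open** ($+$): every wave stays on its down triangle.
- With probability $\frac{1-q}{2}-u$ it is **closed** ($-$): every wave stays on its up triangle.
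- With probability $q$ it is a **scatterer**, with a matrix drawn from an ensemble $\mathcal E$ on $U(3)$.

The up triangles represent puddles of QH liquid, which merge at open sites. The parameter $u$ plays the role of the Fermi energy, and $q$ is the fraction of saddle points inside the tunneling window.

We take $L\to\infty$ at fixed

$$\lambda=u\,a_L,\qquad \mu=q\,a_L,\tag{2}$$

where $a_L=L^{3/4+o(1)}$ is defined in Sec. I C. The number of scatterers then diverges. We show that only finitely many affect the conductance distribution, and that their quantum network can be reconstructed from classical crossing data. All interference is retained, and $\mu$ may be arbitrarily large.

Our results concern the Landauer conductances of this network, rather than the torus conductances of Ref. [5]. We do not control the limit $\mu\to\infty$ near $\lambda=0$, where the hyperbolic point is expected, and we do not obtain its exponents.

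### A. Landauer formula and Hall conductance

In lattice coordinates the sample is the rhombus $0\le i,j\le L$. Outside it, the sites with $0\le j\le L$ are open and all others are closed. This attaches a QH lead on the left and on the right, each with one incoming and one outgoing edge channel. Let $T$ be the transmission probability between the leads.

If an open path joins the leads, then $T=1$ whatever the scatterers do, because no wave can cross the path. Likewise, a closed path from top to bottom forces $T=0$.

The longitudinal and Hall resistances of this Hall bar are $\rho=(1-T)/T$ and $1$, in units of $h/e^2$ [16]. Inverting this tensor and averaging over the disorder, we define

$$\sigma(T)=\frac1{1-i\rho},\qquad \Sigma\equiv g_H+ig=\mathbb E\,\sigma(T).\tag{3}$$

Each sample lies on the semicircle $|\sigma-\frac12|=\frac12$, so $\Sigma$ lies in the half disc below it.

We make one assumption on the scatterers. Number the links of a site $1,\dots,6$, so that the open pairing is $(12)(34)(56)$ and the closed pairing is $(23)(45)(61)$. Join two adjacent links into a loop with a uniform phase. A $2\times2$ node remains, and the open and closed states induce its two different pairings. Let $\tau$ be the probability that a wave follows the open one. We assume that $\mathcal E$ is *isotropic*: $\tau$ has the same law $\chi$ for all six positions of the loop. We also exclude the classical case in which $\chi$ is concentrated on $\{0,1\}$.

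The Haar ensemble is isotropic. By unitary invariance its reduced node is Haar distributed on $U(2)$, so $\chi$ is uniform.

Ordinary saddle points with any transmission law $\chi_0$ can also be used. Choose one of seven options with equal probability. In six of them, one adjacent pair of links is joined rigidly and a saddle acts on the other four. The seventh is the pairing $(14)(25)(36)$. For any position of the loop, three options reproduce the saddle, two give $\tau=0$, and two give $\tau=1$. Hence

$$\chi=\tfrac17\left(3\chi_0+2\delta_0+2\delta_1\right).\tag{4}$$

### B. Core reduction for dilute scatterers

Fix a configuration $\omega$ of open and closed sites. Fix also a set $X$ of *marked* sites in the sample, at which we allow arbitrary unitary matrices. Following the channels through the unmarked sites gives a directed graph on $X\cup\{\infty\}$. The vertex $\infty$ stands for the leads, and emits and absorbs two edges.

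Call $x\in X$ *active* if two edge-disjoint directed paths lead from $\infty$ to $x$. In-degree and out-degree agree at every vertex, so two further paths then lead back, with all four edge-disjoint. The *core* is the graph obtained by resetting the inactive sites to their states in $\omega$ and following the channels through them.

**Lemma 1.** *The law of $T$ over the link phases does not depend on the matrices at inactive sites. Every site of the core is active in the core.*

*Proof.* By Menger's theorem, an inactive site lies in a set $Y\subset X$ entered by at most one edge, and hence left by equally many. All sites of $Y$ are inactive. If no edge enters, $Y$ is decoupled. Otherwise unitarity makes $Y$ a pure phase, which is absorbed by the uniform phase of the entering edge.

We may therefore reset the sites of $Y$. This removes $Y$ or replaces it by one edge, and does not change which other sites are active. Repeat until no inactive site remains. ∎

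Let $\varphi$ be the indicator of an open left–right crossing, as a function of the states $\pm$ on $X$. We drop the variables on which it does not depend, and identify functions that differ by relabeling. By Lemma 1, the variables of $\varphi$ are active sites.

Call the core *regular* if each of its sites carries a loop, that is, an edge to itself. Such a loop joins adjacent links. Otherwise it would separate two of the other four links from $\infty$, although all four are needed for activity. Eliminating the loop thus leaves a $2\times2$ node with a parameter $\tau_x$.

**Lemma 2.** *For a regular core, the variables of $\varphi$ are exactly the active sites, and the law of $T$ is determined by $\varphi$ and the $\tau_x$. Replacing $\varphi(s)$ by $\varphi^*(s)=1-\varphi(-s)$, and each $\tau_x$ by $1-\tau_x$, replaces $T$ by $1-T$.*

*Proof.* If no site is active, then $T=\varphi$ is constant. Otherwise the core is a connected four-valent graph on the sphere, with incoming and outgoing edges alternating at each vertex. Call the faces to the left of its edges *filled*.

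Form a plane graph $G$ with a vertex in each filled face and an edge through each vertex of the core. Let $e_0$ be the edge through $\infty$. Then $\varphi=1$ exactly when open edges connect the endpoints of $e_0$.

The graph $G$ is nonseparable. If it were separable, some simple closed curve would meet $G$ in a single vertex and have edges on both sides. This curve would cut only two edges of the core, so the sites on the side without $\infty$ would be inactive.

Every edge of $G$ therefore lies on a cycle through $e_0$, which proves the first claim. These cycles, with $e_0$ removed, are the minimal open sets on which $\varphi=1$.

We use two classical theorems.

- A connected matroid is determined by its circuits through one element [17]. Hence $\varphi$ determines all cycles of $G$, as sets of edges.
- Two nonseparable plane graphs with the same cycles are related by reflections of the sphere and moves of the following kind [18]. Cut out a disc whose boundary meets the graph in two vertices. Glue it back after a half turn or a reflection preserving this pair.

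It remains to show that these operations preserve the law of $T$. When reflecting, we also reverse the arrows and transpose the node matrices. This keeps the filled faces on the left, preserves every $\tau_x$, and transposes the scattering matrix. A global reflection therefore preserves $T$.

For a disc move we may assume that the disc does not contain $\infty$, by passing to its complement if necessary. The disc is attached by four edges and acts as a $2\times2$ unitary matrix. Its transmission probability between the two vertices is the same in both directions, so the move preserves it. The remaining parameters of the matrix are absorbed by the uniform phases on the four edges. Thus the law of $T$ is unchanged.

Finally, reverse all arrows and transpose all matrices without reflecting. This exchanges filled and empty faces, and replaces $G$ by its dual. It exchanges the two pairings at every vertex, including $\infty$, which gives the last claim. ∎

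### C. Percolation estimates

Now let $\omega$ be critical site percolation, whose long channels follow the cluster boundaries. Let $\alpha_j(r,R)$ be the probability that at least $j$ channel segments cross an annulus $r<|y-z|\le R$ in the full lattice. Up to constants, this is the alternating $j$-arm probability.

Write $\alpha=\alpha_4$ and $\alpha_j(R)=\alpha_j(1,R)$. Let $a_L$ be $L^2$ times the four-arm probability to distance $L$, as normalized in Ref. [21], so that $a_L\asymp L^2\alpha(L)$. We use the following published results.

**(P1)** [19,20] Arm probabilities are quasi-multiplicative: $\alpha(r,s)\alpha(s,R)\asymp\alpha(r,R)$. The four-arm and six-arm exponents are $5/4$ and $35/12$. In particular,

$$\alpha(r,R)\ge c\,(r/R)^{4/3},\qquad \alpha_6(R)/\alpha(R)\to0 .$$

Three arms in a half plane have exponent $2$. Two arms in a wedge of angle $\theta$ have exponent $\pi/\theta$, by conformal invariance.

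Four crossing channels require three arms near a side of our sample, and two near a corner. The corresponding exponents $2$, $3/2$ and $3$ all exceed $5/4$. Splitting an annulus at the distances to the nearest side and corner therefore bounds the probability of four crossings by $C\alpha(r,R)$. This holds for every center in the sample and $R\le2L$.

**(P2)** [21] For fixed $b>0$, $a_{bL}/a_L\to b^{3/4}$.

**(P3)** [19] At density $\frac12+\lambda/a_L$ with $\lambda$ fixed, the mean number of sites pivotal for the crossing is of order $a_L$. For $\lambda>0$, the limiting probability of no crossing is at most $Ce^{-c\lambda^{4/3}}$. The latter is exponential decay beyond the correlation length, combined with (P2).

**(P4)** [22] Run dynamical percolation at rate $1/a_L$ for unit time, from $\omega$ to $\omega'$. For finitely many quadrilaterals scaled with $L$, the joint law of their crossing indicators in $\omega$ and $\omega'$ converges.

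**(P5)** [23] Cut the rescaled sample by a finite grid transversal to its sides. For every $\epsilon>0$, the crossings of finitely many quadrilaterals avoiding the grid predict the crossing of the sample with limiting error probability below $\epsilon$. Neither the quadrilaterals nor the prediction rule depend on $L$.

From now on, $X$ is the set of sample sites where $\omega$ and $\omega'$ differ. It is independent of $\omega$, and contains each site independently with probability $m_L/a_L$, where $m_L\to m>0$.

A *rewiring* assigns an arbitrary permutation matrix to each marked site. Let $W(z;r,R)$ be the event that some rewiring makes four channels cross the annulus about $z$. This event depends only on the sites in the annulus. It holds for every annulus about an active site, since a single rewiring can follow four edge-disjoint paths.

The next lemma adapts the stability argument of Ref. [22] to rewirings.

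**Lemma 3.** *For $z$ in the sample and $1\le r<R\le2L$, we have $\mathbb P[W(z;r,R)]\le C\alpha(r,R)$.*

*Proof.* Put $b_{ij}=\max_z\mathbb P[W(z;2^i,2^j)]$ and $\alpha_{ij}=\alpha(2^i,2^j)$. We may assume $j-i\ge5$.

Suppose that $W$ holds, but $\omega$ has fewer than four crossings of the middle annulus with radii $2^{i+2}$ and $2^{j-2}$. Rewire the sites outside the middle annulus first. The full annulus still has fewer than four crossings. Now rewire the middle sites one at a time. Some marked site $y$ completes the four crossings. Define $l$ by $2^l<|y-z|\le2^{l+1}$.

Changing $y$ must alter how the disc of radius $2^{l-1}$ about $y$ pairs its incoming and outgoing channels. This is impossible if at most one channel from outside reaches the unit disc about $y$. Hence $W(y;1,2^{l-1})$ holds.

The events $W(z;2^i,2^{l-1})$ and $W(z;2^{l+2},2^j)$ hold as well. These three events and the marking of $y$ are independent, so

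$$b_{ij}\le C_0\alpha_{ij}+\frac{C}{a_L}\sum_{l=i+2}^{j-3}4^l\,b_{0,l-1}\,b_{i,l-1}\,b_{l+2,j}.$$

Induct on $j$, and for fixed $j$ on $j-i$, with the hypothesis $b\le2C_0\alpha$. By (P1), the second term is at most $C'(2^j/L)^{2/3}\alpha_{ij}$. The induction thus closes for $2^j\le c_0L$, with $c_0$ a small constant. Other radii follow by passing to a smaller annulus, at the cost of a constant factor. ∎

**Lemma 4.** *Let $n$ be the number of active sites. Then:*

*(a) $\sup_L\mathbb E\,M^n<\infty$ for every $M\ge1$.*

*(b) Two active sites lie within distance $\eta L$ with probability at most $C\eta^{2/3}$.*

*(c) The core is regular with probability tending to one.*

*Proof.* Take distinct sites $x_1,\dots,x_k$. Put $d_1=L$, and let $d_i$ be the distance from $x_i$ to $\{x_1,\dots,x_{i-1}\}$.

We construct disjoint rings $2^l<|y-x_i|\le2^{l+1}$, $l\ge0$, in $k$ steps. At step $i$, delete all rings meeting the disc of radius $d_i/4$ about $x_i$. Then add all rings about $x_i$ that fit in this disc.

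A deleted ring has width at least $3d_i/8$. It therefore contains a disc of diameter $d_i/4$ lying within distance $d_i/2$ of $x_i$. Comparing areas, at most 16 rings are deleted at each step.

The surviving rings avoid all the $x_i$ and combine into at most $17k$ disjoint annuli. Independence, Lemma 3 and quasi-multiplicativity give

$$\mathbb P[x_1,\dots,x_k\text{ are active}]\le (C/a_L)^k\prod_{i=1}^k\alpha(d_i).\tag{5}$$

A related bound for one-arm events appears in Ref. [24].

Sum over $x_k$, then $x_{k-1}$, and so on. Splitting the $i$th sum at $d_i=L/\sqrt i$ and using (P1), we find

$$\sum_{x_i}\alpha(d_i)\le CL^2\alpha(L/\sqrt i)\le C'a_L\,i^{2/3}.$$

Hence $\mathbb E\binom nk\le C^k(k!)^{-1/3}$. The binomial expansion of $M^n$ proves (a). Summing Eq. (5) for $k=2$ over $d_2\le\eta L$ proves (b).

For (c), fix a radius $\ell$. An active site without a loop falls under one of three cases.

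1. It lies within $\ell+1$ of the boundary. The mean number of such sites is $O(\ell/L)$.
2. Another marked site lies within $\ell$. The mean number is at most $CL^2\ell^2\alpha(\ell,L)/a_L^2$, which tends to zero.
3. Its six channels all reach distance $\ell$ in $\omega$, away from the boundary. The mean number is at most $CL^2\alpha_6(\ell)\alpha(\ell,L)/a_L\le C'\alpha_6(\ell)/\alpha(\ell)$.

Let $L\to\infty$ and then $\ell\to\infty$. ∎

**Lemma 5.** *The law of $\varphi$ converges in total variation to a law $\pi$, and $\pi(\varphi^*)=\pi(\varphi)$.*

*Proof.* Choose a grid as in (P5), with cells of diameter $\eta L$. For a set $J$ of cells, let $\omega^J$ equal $\omega'$ in those cells and $\omega$ elsewhere. Let $\Phi(J)$ be its crossing indicator.

Each $\omega^J$ is critical percolation. By (P5), $\Phi(J)$ is predicted with arbitrarily small error by finitely many crossings inside individual cells. Each of those is a crossing in $\omega$ or in $\omega'$. There are finitely many $J$, so (P4) shows that the law of the whole function $\Phi$ converges.

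If no cell contains two active sites, $\Phi$ determines $\varphi$. Indeed, since $\varphi$ is increasing, it is obtained by dropping the unused variables of $\Phi$ and reversing those in which $\Phi$ decreases.

By Lemma 4(b), the laws of $\varphi$ at two large sizes therefore differ by at most $C\eta^{2/3}+o(1)$ in total variation. As $\eta$ is arbitrary, they form a Cauchy sequence. The symmetry follows by exchanging the coordinates $i,j$ and the states $\pm$. ∎

## II. Results

### A. RG flow and critical behavior

We first construct the scaling limit. Introduce the signed measure

$$\Pi=\lambda(\delta_1-\delta_0)+\mu\left[\chi-\tfrac12(\delta_0+\delta_1)\right]\tag{6}$$

on $[0,1]$, which has total mass zero. For a bounded measurable function $f$, let $f_\varphi(\{\tau_x\})$ be the phase average of $f(T)$ supplied by Lemma 2.

**Theorem 1.** *For every isotropic ensemble, as $L\to\infty$,*

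$$\mathbb E f(T)\;\longrightarrow\;\sum_\varphi\pi(\varphi)\int f_\varphi\,\prod_x\Big[\frac{\delta_0+\delta_1}{2}+\frac{\Pi}{m}\Big](d\tau_x).\tag{7}$$

*The convergence is uniform for $|f|\le1$ and for $(\lambda,\mu)$ in compact subsets of $\mathbb C^2$. In particular, the law of $T$ converges in total variation for real $\lambda$ and $\mu\ge0$. The limit is an entire function of $(\lambda,\mu)$, and depends on $\mathcal E$ only through $\chi$.*

*Proof.* At finite $L$, the left side is a polynomial in $\lambda$ and $\mu$. We obtain it by keeping the unmarked sites as in $\omega$ and integrating each marked site against

$$w=\frac{\delta_++\delta_-}{2}+\frac1{m_L}\Big[\lambda(\delta_+-\delta_-)+\mu\Big(\mathcal E-\frac{\delta_++\delta_-}{2}\Big)\Big].$$

Averaging over $\omega$ and $X$ reproduces the single site law of the model. This identity does not require $w$ to be positive.

The measure $w$ has total mass one. On a compact parameter set, its total variation is at most some $M$. By Lemma 1, the inactive sites integrate to one. The integral at fixed $(\omega,X)$ is thus bounded by $M^n$.

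By Lemma 4(a,c) and the Cauchy–Schwarz inequality, irregular cores contribute $o(1)$. For a regular core, isotropy and Lemma 2 give the integral in Eq. (7), with $m_L$ in place of $m$. Lemma 5 gives convergence of the weights. Lemma 4(a) controls the terms with large $n$ uniformly, and only finitely many $\varphi$ have a given number of variables. Finally, a locally uniform limit of polynomials is entire. ∎

Changing $L$ to $bL$ at fixed $u$ and $q$ multiplies $\lambda$ and $\mu$ by $b^{3/4}$, by (P2). In the scaling limit we therefore have, exactly,

$$\frac{d}{d\ln L}=\frac34\left(\lambda\,\partial_\lambda+\mu\,\partial_\mu\right).\tag{8}$$

The RG trajectories are the images under $\Sigma$ of the rays in the half plane $\mu\ge0$.

Let $F(\lambda)$ be the limiting classical crossing probability, obtained at $\mu=0$. By Russo's formula and (P3), $F'>0$ and $F$ increases from $0$ to $1$. Define

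$$B\big(F(\lambda)\big)=\tfrac34\lambda F'(\lambda),\qquad \zeta=\int\sigma\,d\chi-\tfrac12,\qquad\kappa=\operatorname{Im}\zeta>0 .\tag{9}$$

The function $B$ extends holomorphically to a neighborhood of $(0,1)$, and does not depend on the scatterers.

**Theorem 2.** *The limiting conductances have the following properties.*

*(a) Along every ray, apart from a discrete set of points, $(g,g_H)$ are local analytic coordinates. There $dg/d\ln L$ and $dg_H/d\ln L$ are analytic functions of $g$ and $g_H$ alone. One such chart covers a neighborhood of the whole segment $g=0$, $0<g_H<1$.*

*(b) In this chart, locally uniformly in $g_H$,*

$$\frac{d\Sigma}{d\ln L}=B(\Sigma)+O(g^2).\tag{10}$$

*The point $\Sigma=\frac12$ is a repulsive fixed point, with both exponents equal to $3/4$.*

*(c) If $|\lambda|>\mu/2$, then*

$$|\Sigma-k|\le C\exp\!\big[-c\,(|\lambda|-\mu/2)^{4/3}\big],$$

*where $k=1$ for $\lambda>0$ and $k=0$ for $\lambda<0$. These trajectories approach the QH fixed points exponentially in $L$.*

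*(d) If $\chi$ is symmetric under $\tau\to1-\tau$, the flow is symmetric under $g_H\to1-g_H$. The trajectory $\lambda=0$ has $g_H=\frac12$ for every $\mu$.*

*Proof.* Differentiate Eq. (7) at $\mu=0$. In each term one node is singled out, and all others have $\tau\in\{0,1\}$. If this node is pivotal, then $T=\tau_x$. Otherwise $T$ does not depend on $\tau_x$, and the term vanishes. Comparing the derivatives in $\mu$ and $\lambda$ gives

$$\partial_\mu\mathbb Ef\,\big|_{\mu=0}=\Big[\int f\,d\chi-\frac{f(0)+f(1)}2\Big]F'(\lambda).\tag{11}$$

For $f=\sigma$, this says

$$\Sigma=F(\lambda+\zeta\mu)+O(\mu^2).\tag{12}$$

The Jacobian $\partial(g_H,g)/\partial(\lambda,\mu)$ is entire, and equals $\kappa F'(\lambda)^2>0$ at $\mu=0$. It is nonzero at the origin, so its zeros on any ray are discrete. Moreover, $F$ maps the line $\mu=0$ homeomorphically onto $(0,1)$. The inverse function theorem and Eq. (8) now give (a).

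Applying Eq. (8) to Eq. (12) gives

$$\frac{d\Sigma}{d\ln L}=\tfrac34(\lambda+\zeta\mu)F'(\lambda+\zeta\mu)+O(\mu^2).$$

Since $g=\kappa\mu F'(\lambda)+O(\mu^2)$, this is Eq. (10). We also have $B(\frac12)=0$ and $B'(\frac12)=\frac34$, which completes (b).

The open sites have density $\frac12+(\lambda-\mu/2)/a_L$, and an open crossing forces $T=1$. The corresponding statement holds for closed sites and $T=0$. Thus (c) follows from (P3).

For (d), apply the duality of Lemmas 2 and 5 to Eq. (7). It sends $\lambda$ to $-\lambda$ and $T$ to $1-T$. The claim follows from $\sigma(1-T)=1-\overline{\sigma(T)}$. ∎

Part (b) establishes the instability found numerically in Ref. [12], and identifies the crossover length as $q^{-4/3+o(1)}$. It also gives an exact relation between the two functions in Eq. (1):

$$\beta(0,g_H)=\frac{d}{dg_H}\big[g_H\,\beta_H(0,g_H)\big],\qquad 0<g_H<1.\tag{13}$$

This is a Cauchy–Riemann equation. Complex analytic structure of the flow is an assumption in Ref. [9]. Here it is derived, to first order in $g$.

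### B. Conductance distributions

In each chart of Theorem 2(a), the entire distribution of $T$ is determined by $g$ and $g_H$. By Eq. (11), it begins as

$$(1-F)\,\delta_0+F\,\delta_1+\mu F'\big[\chi-\tfrac12(\delta_0+\delta_1)\big]+O(\mu^2).$$

Interference between two active scatterers enters at the next order. Two nodes in series, with resistances $\rho_1$ and $\rho_2$, have total resistance

$$\rho=A-\sqrt{A^2-(\rho_1-\rho_2)^2}\,\cos\theta,\qquad A=\rho_1+\rho_2+2\rho_1\rho_2,$$

where $\theta$ is uniform. The phase average of $\sigma$ is therefore

$$\sigma_s=\big[1-(\rho_1-\rho_2)^2-2iA\big]^{-1/2},\tag{14}$$

with the principal branch. Put $\kappa_2=\iint\operatorname{Im}\sigma_s\,d\chi\,d\chi$. Let $N$ be the number of pivotal sites for the crossing of the critical classical sample.

**Theorem 3.** *The limit $K=\lim\mathbb EN^2/(\mathbb EN)^2\ge1$ exists. For symmetric $\chi$, near the repulsive fixed point,*

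$$\beta(g,g_H)=\frac34\Big[1-2K\,\frac{\kappa-\kappa_2}{\kappa^2}\,g\Big]+O\big(|\Sigma-\tfrac12|^2\big).\tag{15}$$

*The coefficient of $g$ takes both signs among isotropic ensembles.*

*Proof.* Expand Eq. (7) to second order in $\Pi$. Two nodes are singled out, and the others are open or closed with equal probability. Since $\Pi$ has mass zero, Lemmas 1 and 2 show that a pair contributes only if the crossing depends on both nodes. The crossing then requires either both nodes to be open (series), or at least one (parallel).

A pair is pivotal in a configuration with an open crossing exactly when it is in series and both its sites are open. The mean number of ordered series pairs in the sample is consequently

$$4\,\mathbb E[N(N-1);\text{ crossing}]=2\,\mathbb E[N(N-1)],$$

where we used self-duality. The same holds for parallel pairs.

Each pair is marked with probability $(m_L/a_L)^2$. Lemmas 4(a) and 5 thus imply that $\mathbb EN^2/a_L^2$ converges. Russo's formula gives $\mathbb EN/a_L\to v\equiv F'(0)$. Hence $K$ exists, and up to third order terms,

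$$\mathbb Ef=\frac{f(0)+f(1)}2+v\int f\,d\Pi+Kv^2\iint(f_s+f_p)\,d\Pi\,d\Pi.\tag{16}$$

Here $f_s$ and $f_p$ are the phase averages for the series and parallel connections.

Take $f=\operatorname{Im}\sigma$. This function vanishes at $0$ and $1$, so there is no $\lambda^2$ term. The $\lambda\mu$ term vanishes by Theorem 2(d). Since $f_s(1,\tau)=f(\tau)$ and $f_s(0,\tau)=0$, the series integral contributes $\mu^2(\kappa_2-\kappa)$. By duality, the parallel integral contributes the same. Therefore

$$g=\kappa v\mu-2K(\kappa-\kappa_2)v^2\mu^2+\mu\,O(\lambda^2+\mu^2).$$

Applying Eq. (8) and eliminating $\mu$ gives Eq. (15).

For the ensembles of Eq. (4), the atoms only rescale $\mu$ by $3/7$ in Eq. (6). We can therefore evaluate the coefficient using $\chi_0$.

For saddles with $\rho=1$, Eq. (14) gives

$$\kappa=\tfrac12,\qquad \kappa_2=\sqrt{(\sqrt{65}-1)/130}<\kappa .$$

Now let $\rho$ equal $\epsilon$ or $1/\epsilon$ with equal probability, so that $\kappa\sim\epsilon$ as $\epsilon\to0$. For the pairs $(\epsilon,\epsilon)$, $(\epsilon,1/\epsilon)$ and $(1/\epsilon,1/\epsilon)$, Eq. (14) gives $\operatorname{Im}\sigma_s\sim2\epsilon$, $\epsilon$ and $\epsilon/(2\sqrt2)$, respectively. Hence

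$$\kappa_2\sim\Big(1+\frac1{8\sqrt2}\Big)\epsilon ,$$

which exceeds $\kappa$ for small $\epsilon$. ∎

The excess in the second example comes from resonant tunneling through two nearly closed saddles. Thus two networks with identical $g$ and $g_H$ can flow at different rates, even in the scaling limit. Near the repulsive point, Eq. (1) closes for each tunneling law, but no single pair of beta functions describes them all.

## III. Conclusion

We proved that a phase coherent QH network with dilute tunneling nodes has a two parameter scaling limit. The proof reduces the network to a finite core, whose conductance distribution is fixed by a classical crossing function.

The resulting flow covers the region of small $g$ between the plateaus, which the simulations of Ref. [5] did not reach, and continues to arbitrarily large $\mu$. We determined the exponents of its repulsive fixed point and proved attraction to the plateaus for $|\lambda|>\mu/2$. The beta function is universal and holomorphic to first order in $g$, while interference makes it depend on the tunneling law at second order.

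The fate of the trajectories with $|\lambda|\le\mu/2$ remains open. Establishing the hyperbolic fixed point and its exponents within this theory requires the asymptotics of the entire functions in Eq. (7) at large $\mu$.
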